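# Stability and Global Attraction of Propagating Fronts for an Autocatalytic System with Unequal Diffusion Constants

Claude

*Autonomous unpublished manuscript*

**Abstract.** Focant and Gallay proved that the fronts of a model of mixed quadratic and cubic autocatalysis are stable when the ratio $D$ of the diffusion constants is near $1$ and the cubic activity $k$ is small. For $0\le k\le 1/4$, we determine exactly which fronts are stable in their function space: all of them if $D>1/2$, and those of speed $c>(1-D)^{-1/2}$ otherwise. For arbitrary $D$ and $k$, we prove stability above an explicit speed. In the quadratic case with $D>1/3$, we also remove the smallness assumption on the perturbations. In particular, any localized input of autocatalyst generates a solution which converges to a single translate of the slowest front, with Bramson's logarithmic delay.

## 1. Introduction

This paper is concerned with the system
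$$
\partial_t u=\partial_x^2u-u\,r(v),\qquad \partial_t v=D\partial_x^2v+u\,r(v),\qquad r(v)=v+kv^2, \tag{1.1}
$$
on the real line, where $D>0$ and $k\ge0$. The unknowns are the concentrations of two species $A$, $B$ subject to the reactions $A+B\to2B$ and $A+2B\to3B$. The system has no comparison principle, and for $D\neq1$ it does not reduce to a scalar equation.

Every solution of (1.1) with bounded nonnegative data is global and uniformly bounded on $\mathbb R\times\mathbb R_+$. For $D\le1$ this is due to Martin and Pierre [MP]. For $D>1$ it was proved by La, Roquejoffre and Ryzhik [LRR] when $\inf(u_0+v_0)>0$, and by Leontev and Ryzhik [LR] in general; see also [Wa, Theorem 1.1].

A propagating front of speed $c$ is a nonnegative solution $(\alpha,\beta)(x-ct)$ joining $(0,1)$ at $-\infty$ to $(1,0)$ at $+\infty$. Thus
$$
\alpha''+c\alpha'-\alpha r(\beta)=0,\qquad D\beta''+c\beta'+\alpha r(\beta)=0. \tag{1.2}
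$$
By the results of Billingham and Needham [BN1] and of Focant and Gallay [FG], there is no front if $c<2\sqrt D$. There is one, unique up to translation, if $k\le1$ and $c\ge2\sqrt D$, or if $k>1$ and $c\ge\sqrt D(\sqrt k+1/\sqrt k)$. We set
$$
\nu=\sqrt{c^2-4D},\qquad s=\frac{c-\nu}{2D},\qquad\text{so that}\quad cs=1+Ds^2 .
$$
In the moving frame, a perturbation $(f,g)=(u-\alpha,v-\beta)$ obeys
$$
\begin{aligned}
\partial_tf&=f''+cf'-r(\beta)f-\Lambda g-N,\\
\partial_tg&=Dg''+cg'+r(\beta)f+\Lambda g+N,
\end{aligned}\tag{1.3}
$$
where $\Lambda=\alpha(1+2k\beta)$ and $N=(1+2k\beta+kg)fg+k\alpha g^2$. As in [FG], we use the spaces $X_s$, $Y_s$ with norms
$$
\|h\|_{X_s}^2=\int_{\mathbb R}h^2(1+e^{2sx})\,dx,\qquad \|h\|_{Y_s}^2=\|h\|_{X_s}^2+\|h'\|_{X_s}^2 .
$$

The main result of [FG], Theorem 1.4 there, states that small perturbations stay small in $Y_s^2$, and that their derivatives decay, if $|D-1|$ and $k$ are sufficiently small. The authors ask whether instabilities appear for $D\ll1$ or $D\gg1$, and what happens for large $k$.

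The later stability results known to us assume either nearly equal diffusion constants or spectral stability. Li and Wu [LW] treat more general reaction rates, using the Evans function and perturbation from $D=1$. Ghazaryan, Latushkin and Schecter [GLS] deduce nonlinear stability from spectral hypotheses. Avery [Av] proves selection of the critical front for nearby data, assuming spectral stability and a strictly stable wake, which (1.1) does not have. Guo and Shimojo [GS1], [GS2] handle large perturbations in related systems by a relative entropy method, but they need equal diffusivities and leave the unequal case open.

Our first result requires neither assumption. Let
$$
k_1(D)=\frac12\quad\text{if }D\le1,\qquad k_1(D)=\frac{D}{4D-2}\quad\text{if }D\ge1 .
$$
Note that $k_1(D)>1/4$ for all $D$.

**Theorem 1.1.** *Let $D>0$, $k\ge0$, $c\ge2\sqrt D$, and assume one of the conditions*

(A) *$k<k_1(D)$ and $s<c$;*

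(B) *$c^2>2(1+2k)\max(1,2D)$.*

*Then there exist $\epsilon_0>0$ and $K_0\ge1$ such that, if $\|(f_0,g_0)\|_{Y_s^2}\le\epsilon_0$, the solution of (1.3) with data $(f_0,g_0)$ is global in $Y_s^2$ and satisfies*
$$
\sup_{t\ge0}\|(f,g)(t)\|_{Y_s^2}\le K_0\|(f_0,g_0)\|_{Y_s^2}, \tag{1.4}
$$
$$
\lim_{t\to\infty}\|(f,g)(t)\|_{Y_s^2}=0. \tag{1.5}
$$
*Conversely, for a front with $s\ge c$, there are no constants $\epsilon_0,K_0$ for which (1.4) holds.*

In the quadratic case we can treat large perturbations, and a wider range of $D$.

**Theorem 1.2.** *Let $k=0$, $c\ge2\sqrt D$ and $(1-D)s^2<2$. Let $0\le u_0\le1$ and $0\le v_0\in L^\infty(\mathbb R)$ satisfy, for some $\rho_0>0$,*
$$
1-u_0(x)=O(e^{-\rho_0x}),\qquad v_0(x)/\beta(x)\to1\qquad\text{as }x\to+\infty .
$$
*Then the solution of (1.1) satisfies $(u,v)(x+ct,t)\to(\alpha,\beta)(x)$ as $t\to\infty$, uniformly on every half-line $x\ge-R$.*

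The original problem of Billingham and Needham concerns a local input of autocatalyst into a uniform reactant. They obtained the first two terms of the propagation speed by formal asymptotics [BN2]. Chen and Qi [CQ] proved that two reaction zones propagate outwards, and estimated the concentrations in the regions they delimit. As far as we know, convergence to a front has not been proved for $D\ne1$.

**Theorem 1.3.** *Let $k=0$, $D>1/3$, and let $(\alpha,\beta)$ be the front of speed $2\sqrt D$. Let $0\le u_0\le1$ and $0\le v_0\in L^\infty(\mathbb R)$, with $v_0\ne0$ and $(u_0,v_0)(x)=(1,0)$ for large positive $x$. Then there exists $x_\infty\in\mathbb R$ such that*
$$
(u,v)\Big(x+2\sqrt D\,t-\tfrac32\sqrt D\log t+x_\infty,\;t\Big)\longrightarrow(\alpha,\beta)(x)
$$
*as $t\to\infty$, uniformly on every half-line $x\ge-R$.*

**Remarks.**

**a)** One has $s<c$ if and only if $D>1/2$, or $D\le1/2$ and $c>(1-D)^{-1/2}$. For $k<k_1(D)$, Theorem 1.1 therefore gives the exact range of $(D,c)$ in which the stability theorem of [FG] holds. In particular, no instability occurs for large $D$. Moreover, (1.5) gives decay of the full norm.

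**b)** The condition $(1-D)s^2<2$ holds for all fronts if $D>1/3$, and for $c>(1+D)/\sqrt{2(1-D)}$ otherwise. Theorem 1.2 applies to perturbations in $Y_s^2$ of any size, provided $0\le u_0\le1$ and $v_0\ge0$. It also shows that a front may be attracting although (1.4) fails.

**c)** We do not settle the stability of pushed fronts, nor of the fronts with $k\ge k_1(D)$ that violate (B). We also leave open whether Theorems 1.2 and 1.3 extend to the slowest fronts when $D\le1/3$.

**d)** The combination of weighted and unweighted energies is taken from [FG]. The new point is to give $f$ and $g$ different weights, built from the front, which make the coupling in (1.3) antisymmetric. The entropy density of Section 4 is that of [GS1]. For $D\ne1$ we cannot apply the maximum principle to it, and we test it instead against a common supersolution of two adjoint equations. The analysis of the leading edge by a Dirichlet problem follows ideas of [HNRR], [NRR]. The scalar counterparts of Theorems 1.2 and 1.3 go back to Uchiyama [Uc] and Bramson [Br].

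Section 2 collects estimates on the fronts. Theorem 1.1 is proved in Section 3, and Theorems 1.2 and 1.3 in Section 4. The letters $C,\delta$ denote positive constants which may change from line to line, and $A\asymp B$ means $\delta B\le A\le CB$. We write $\|\cdot\|$ for the norm of $L^2(\mathbb R)$.

## 2. Properties of the Propagating Fronts

We use the following facts from [FG, Sections 1 and 2]. Every front satisfies
$$
0<\alpha,\beta<1,\qquad \alpha'>0>\beta',\qquad \alpha'+D\beta'=c(1-\alpha-\beta). \tag{2.1}
$$
It approaches its limits exponentially, together with its derivatives. As $x\to-\infty$, $\alpha'/\alpha$ tends to the positive root $\lambda$ of $\lambda^2+c\lambda=1+k$. Finally, if $k\le1$, then
$$
\alpha\le(1-\beta)(1+d\beta), \tag{2.2}
$$
where $d=0$ for $D\le1$ and $d=(D-1)/(2D-1)$ for $D\ge1$. Observe that $k_1(D)=(1-d)/2$.

We define
$$
\eta=\alpha'/\alpha,\qquad \mu=-\beta'/\beta,\qquad \Theta=e^{sx}\beta .
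$$

**Lemma 2.1.** *Assume that $k<k_1(D)$ or that (B) holds. Set $\gamma_0=\max(s,\lambda)$ if $k<k_1(D)$, and $\gamma_0=2(1+2k)/c$ otherwise.*

*i) One has $\max(s,\lambda)\le\gamma_0\le c/(2D)$ and $c\gamma_0-D\gamma_0^2-\Lambda\ge\delta\beta$. If $k<k_1(D)$, then $1-\Lambda\ge\delta\beta$. Under (A) or (B), $\gamma_0<c$.*

*ii) One has $0<\eta\le\lambda$ and $0<\mu<\gamma_0$.*

*iii) As $x\to+\infty$, $\mu\to s$. Moreover, for some $A_*>0$, $\Theta\to A_*$ if $\nu>0$, and $\Theta=A_*x+O(1)$ if $\nu=0$.*

**Proof.** i) We always have $\lambda<(1+k)/c$ and $s\le2/c\le c/(2D)$. If $k<k_1(D)$, we use (2.2) and the inequality $1+a\beta\le(1-\beta)^{-a}$, valid for $a\ge0$, to get
$$
\Lambda\le(1-\beta)^{1-d-2k}\le1-(1-d-2k)\beta .
$$
Also $s\le\gamma_0\le2/c\le c/(2D)$, hence $c\gamma_0-D\gamma_0^2\ge1$. If in addition $s<c$, then $c^2>cs>1$, so $2c^2>1+k$ and $\lambda<c$.

In the other case, (B) says that $\gamma_0<\min(c,c/(2D))$. Hence $c\gamma_0-D\gamma_0^2>c\gamma_0/2=1+2k\ge\Lambda$.

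ii) By (1.2),
$$
\eta'=r(\beta)-\eta^2-c\eta,\qquad D\mu'=D\mu^2-c\mu+\alpha(1+k\beta).
$$
Since $\eta(-\infty)=\lambda$ and $\eta'<0$ wherever $\eta\ge\lambda$, we have $\eta\le\lambda$. By i), $\mu'<0$ wherever $\mu=\gamma_0$. Since $\mu(-\infty)=0$, this gives $\mu<\gamma_0$.

iii) We have $D\Theta''+\nu\Theta'=(1-\alpha(1+k\beta))\Theta$, and the coefficient on the right decays exponentially at $+\infty$. If $\nu>0$, this equation has a basis of solutions which behave, with their derivatives, like $1$ and $e^{-\nu x/D}$. The function $\Theta$ is not a multiple of the second one, since otherwise $\mu\to s+\nu/D>c/(2D)$, contrary to ii). If $\nu=0$, there is a basis $1+o(1)$, $x+o(1)$. In that case $k<k_1(D)$, so $\Theta$ is strictly convex by i). As $\Theta(-\infty)=0$, its slope at $+\infty$ is positive. In both cases $\mu=s-\Theta'/\Theta\to s$. $\square$

## 3. Stability against Small Perturbations

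Until the proof of the converse statement, we assume (A) or (B). The Cauchy problem for (1.3) is locally well posed in $Y_s^2$, and solutions are classical for $t>0$ and persist while their norm is bounded. This is [FG, Lemma 3.1], whose proof applies to any $k$. We consider a solution satisfying
$$
\|(f,g)(t)\|_{Y_s^2}\le\epsilon\le1\qquad\text{for }0\le t\le T. \tag{$\mathcal H_\epsilon$}
$$
All constants below are independent of $\epsilon$ and $T$. By the Sobolev inequality and Lemma 2.1 iii), $|g|\le C\epsilon\min(1,e^{-sx})\le C\epsilon\beta$. Therefore
$$
|N|\le C\epsilon\beta\,(|f|+\alpha|g|). \tag{3.1}
$$

### 3.1. Weighted Functionals

The coupling terms in (1.3) cancel in the energy if the weight of $f$ is $\chi$ times that of $g$, where $\chi=(r(\beta)/\Lambda)^{1/2}$. We have $\chi^2\asymp\beta/\alpha$ and
$$
\frac{\chi'}{\chi}=-\frac{\eta+m\mu}{2},\qquad m=1-\frac{k\beta}{(1+k\beta)(1+2k\beta)}\in(0,1].
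$$
It remains to find a weight for $g$ that makes both equations dissipative.

**Lemma 3.1.** *There is a bounded, piecewise continuous function $\gamma$ such that, with $\sigma=\gamma+\chi'/\chi$,*
$$
c\gamma-D\gamma^2-\Lambda\ge\delta\beta,\qquad \delta\le\sigma\le c-\delta. \tag{3.2}
$$
*The weight $W(x)=\exp\int_0^x\gamma$ satisfies $W\asymp\alpha$ for $x\le0$ and $W\asymp e^{sx}$ for $x\ge0$.*

**Proof.** Let $K=0$ if $k<k_1(D)$, and $K=(1+2k)/\nu$ otherwise. For $L$ large, define
$$
\gamma=\eta\ \text{ on }(-\infty,-L),\qquad \gamma=\gamma_0\ \text{ on }[-L,L],\qquad \gamma=s+K\beta\ \text{ on }(L,\infty).
$$
The claims on $W$ follow from the definition of $\eta$ and the integrability of $\beta$ at $+\infty$.

As $x\to-\infty$, we have $\sigma\to\lambda/2\in(0,c)$ and $c\gamma-D\gamma^2-\Lambda\to\lambda(c-D\lambda)>0$. As $x\to+\infty$, we have $\sigma\to s/2\in(0,c)$ and
$$
c\gamma-D\gamma^2-\Lambda=1-\Lambda+\nu K\beta-DK^2\beta^2 .
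$$
This is at least $\delta\beta$ if $k<k_1(D)$, and at least $\beta-DK^2\beta^2$ otherwise. So (3.2) holds for $|x|>L$ if $L$ is large. On $[-L,L]$, the first inequality is Lemma 2.1 i). The second follows by compactness, since Lemma 2.1 gives $0<\sigma<\gamma_0<c$ there. $\square$

We now set
$$
F=\chi Wf,\qquad G=Wg,\qquad E_0=\tfrac12\int(F^2+G^2)\,dx,\qquad Q=\int(F^2+\beta G^2+G'^2)\,dx .
$$
Both $W$ and $\chi W$ are bounded by $C(1+e^{sx})$. Hence $F,G\in H^1(\mathbb R)$ and $E_0\le C\|(f,g)\|_{X_s^2}^2$.

**Lemma 3.2.** *If $(\mathcal H_\epsilon)$ holds with $\epsilon$ small, then*
$$
\dot E_0\le-\delta Q,\qquad \frac{d}{dt}\|e^{sx}f\|^2\le-\delta\|e^{sx}f\|^2+C\|G\|^2. \tag{3.3}
$$

**Proof.** If $\phi$ is Lipschitz and $H=e^\phi h$, integration by parts gives, for $a>0$,
$$
\int e^{2\phi}h\,(ah''+ch')\,dx=-\int\big(aH'^2+(c\phi'-a\phi'^2)H^2\big)\,dx. \tag{3.4}
$$
We apply this with $e^\phi=\chi W$ and with $e^\phi=W$. The terms in $fg$ cancel because $\chi^2\Lambda=r(\beta)$, and we obtain
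$$
\begin{aligned}
\dot E_0={}&-\int\Big(F'^2+\big(\sigma(c-\sigma)+r(\beta)\big)F^2+DG'^2+(c\gamma-D\gamma^2-\Lambda)G^2\Big)dx\\
&+\int(G-\chi F)\,WN\,dx .
\end{aligned}
$$
By (3.2), the first line is at most $-\delta Q$. Since $\beta/\chi+\alpha\beta\chi\le C\sqrt\beta$, the bound (3.1) yields
$$
|(G-\chi F)WN|\le C\epsilon\beta\,(|G|+\chi|F|)(\chi^{-1}|F|+\alpha|G|)\le C\epsilon(F^2+\beta G^2).
$$
This proves the first inequality.

For the second, we use (3.4) with $\phi=sx$, together with (3.1) and $\alpha e^{sx}\le CW$:
$$
\frac12\frac{d}{dt}\|e^{sx}f\|^2\le-\big(s(c-s)-C\epsilon\big)\|e^{sx}f\|^2+C\|G\|\,\|e^{sx}f\| .
$$
Since $s<c$, Young's inequality concludes the proof. $\square$

### 3.2. Unweighted Functionals

Behind the front we use $f$ and $h=f+g$. The latter satisfies
$$
\partial_th=Dh''+ch'+(1-D)f''. \tag{3.5}
$$

**Lemma 3.3.** *If $(\mathcal H_\epsilon)$ holds with $\epsilon$ small, then*
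$$
\frac{d}{dt}\|f\|^2\le-\delta\big(\|f\|^2+\|f'\|^2\big)+CQ,\qquad \frac{d}{dt}\|h\|^2\le C\|f'\|^2. \tag{3.6}
$$

**Proof.** The weight $\chi W$ is increasing because $\sigma>0$, so $f^2\le CF^2$ for $x\ge0$. By Lemmas 2.1 and 3.1, $\alpha^2\le C\beta W^2$ on $\mathbb R$. Thus
$$
\int_0^\infty f^2\,dx+\|\alpha g\|^2\le CQ .
$$
Since $r(\beta)\ge\beta(0)$ for $x\le0$, we deduce from (1.3) and (3.1) that
$$
\frac12\frac{d}{dt}\|f\|^2\le-\|f'\|^2-(\beta(0)-C\epsilon)\|f\|^2+CQ+CQ^{1/2}\|f\| ,
$$
which gives the first inequality. The second follows from $\frac12\frac{d}{dt}\|h\|^2=-D\|h'\|^2+(D-1)\int f'h'\,dx$. $\square$

### 3.3. Proof of Theorem 1.1

*The bound (1.4).* For $R$ large, the functional $E=R^2E_0+R\|f\|^2+\|h\|^2$ satisfies
$$
\dot E\le-\delta\big(Q+\|f\|^2+\|f'\|^2\big). \tag{3.7}
$$
Moreover, $E+\|e^{sx}f\|^2\asymp\|(f,g)\|^2_{X_s^2}$. By (3.7) and the second inequality in (3.3), it follows that $\|(f,g)(t)\|_{X_s^2}\le C\|(f_0,g_0)\|_{X_s^2}$ on $[0,T]$.

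Under $(\mathcal H_\epsilon)$, we may regard (1.3) as a linear system with bounded coefficients of order zero. For $t\le1$, the semigroups generated by $\partial_x^2+c\partial_x$ and $D\partial_x^2+c\partial_x$ are bounded on $X_s$ and $Y_s$, and map $X_s$ to $Y_s$ with norm $O(t^{-1/2})$. Duhamel's formula then gives
$$
\|(f,g)(t)\|_{Y_s^2}\le
\begin{cases}C\|(f_0,g_0)\|_{Y_s^2},&t\le1,\\ C\|(f,g)(t-1)\|_{X_s^2},&t\ge1.\end{cases}\tag{3.8}
$$
Hence (1.4) holds on $[0,T]$, with $K_0$ independent of $T$. If $\epsilon_0=\epsilon/(2K_0)$, the norm can never reach $\epsilon$. The solution is therefore global and satisfies (1.4).

*The limit (1.5).* By (3.7), $Q+\|f\|^2+\|f'\|^2$ is integrable over $\mathbb R_+$. With (3.6), this implies $\|f\|\to0$.

Let $\psi$ be smooth, with $\psi=0$ for $x\le0$ and $\psi=1$ for $x\ge1$. The function $Z=\psi e^{sx}g$ solves
$$
\partial_tZ=DZ''+\nu Z'-(1-\alpha+\beta)Z+\sqrt\beta\,S .
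$$
Here $\sqrt\beta\,S$ is the sum of $\psi e^{sx}\big((1+2k\alpha)\beta g+r(\beta)f+N\big)$ and of terms supported in $[0,1]$ and bounded by $C(|g|+|g'|)$. Consequently $\|S\|^2\le CQ$.

For $t\ge t_0$, write $Z=Z_1+Z_2$, where $Z_1$ solves the equation with $S=0$ and $Z_2(t_0)=0$. Then $|Z_1|$ is dominated by an $L^2$ solution of $\partial_tz=Dz''+\nu z'$, so $\|Z_1\|\to0$. On the other hand, $\frac{d}{dt}\|Z_2\|^2\le\|S\|^2$. Thus
$$
\limsup_{t\to\infty}\|Z\|^2\le C\int_{t_0}^\infty Q\,dt ,
$$
and letting $t_0\to\infty$ gives $\|Z\|\to0$. The same splitting in (3.5) gives $\limsup\|h\|^2\le C\int_{t_0}^\infty\|f'\|^2dt$, so $\|h\|\to0$.

It follows that $\|g\|_{X_s}\to0$. Hence $\|G\|\to0$, and $\|e^{sx}f\|\to0$ by (3.3). Now (3.8) yields (1.5).

*The converse.* Suppose that $s\ge c$ and that (1.4) holds for all small data. Since $N$ vanishes to second order, letting the amplitude of the data tend to zero shows that the linearization of (1.3) also satisfies (1.4).

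We apply this to the data $e^{-sx}(U_0,V_0)(x-n)$, where $U_0,V_0\in C_c^\infty(\mathbb R)$. The functions $e^{s(x+n)}(f,g)(x+n,t)$ solve linear systems whose coefficients are uniformly bounded and converge pointwise as $n\to\infty$. By Duhamel's formula, these functions converge in $L^2$ to the solution of
$$
\partial_tU=U''+(c-2s)U'+s(s-c)U-V,\qquad \partial_tV=DV''+\nu V' .
$$
The semigroup of this system is therefore bounded from $H^1$ to $L^2$, uniformly in $t$. Its Fourier multiplier is continuous, so its value at frequency zero must be bounded in $t$. But that matrix has the entry $-\int_0^te^{s(s-c)\tau}d\tau\le-t$, a contradiction. $\square$

## 4. Global Convergence in the Quadratic Case

From now on $k=0$ and $(1-D)s^2<2$. Since $s^2-cs=(1-D)s^2-1<(1-D)s^2/2$, we have
$$
s^2-cs<\min(1,s^2/2). \tag{4.1}
$$
In particular $s<2c$. We fix $\rho$ with $s/2<\rho<\min(s,c)$. Lemma 2.1 iii) and the formula $\alpha'(x)=\int_{-\infty}^xe^{-c(x-y)}\alpha\beta\,dy$ give
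$$
\beta+(1-\alpha)\le Ce^{-\rho x}. \tag{4.2}
$$
In the moving frame, the system reads
$$
\partial_tu=u''+cu'-uv,\qquad \partial_tv=Dv''+cv'+uv. \tag{4.3}
$$
We first show that a solution of (4.3) defined for all times is determined by its behavior at $+\infty$. We then check that the large time limits in Theorems 1.2 and 1.3 have the required behavior.

### 4.1. The Relative Entropy

**Proposition 4.1.** *Let $(u,v)$ be a classical solution of (4.3) on $\mathbb R\times\mathbb R$, with $0\le u\le1$ and $0\le v\le M$. Assume that*
$$
\lim_{x\to+\infty}\ \sup_{t\in\mathbb R}\ e^{sx}\Big((u-\alpha)^2+\frac{(v-\beta)^2}{\beta}\Big)=0. \tag{4.4}
$$
*Then $(u,v)\equiv(\alpha,\beta)$.*

**Proof.** Let $p=u/\alpha$, $q=v/\beta$, $\Phi(p)=p-1-\log p$, and
$$
a=\alpha\Phi(p),\qquad b=\beta\Phi(q),\qquad \mathcal M(x)=\sup_{t\in\mathbb R}e^{sx}(a+b).
$$
By (4.4) and Lemma 2.1 iii), $p,q\to1$ as $x\to+\infty$, uniformly in $t$. Using (4.4) again, we get $\mathcal M(+\infty)=0$.

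In particular, $u$ and $v$ are bounded below by a positive constant on some fixed interval, for all times. Comparison with the heat kernel over a unit of time gives $u,v\ge e^{-C(1+x^2)}$ everywhere. Hence $0\le a+b\le C(1+x^2)$. Thus $\mathcal M$ is bounded and tends to zero at both ends.

From (4.3) and (1.2),
$$
\partial_tp=p''+(c+2\eta)p'-\beta p(q-1),\qquad \partial_tq=Dq''+(c-2D\mu)q'+\alpha q(p-1).
$$
We multiply these equations by $\alpha\Phi'(p)$ and $\beta\Phi'(q)$ respectively, and use (1.2) once more:
$$
\begin{aligned}
\partial_ta&=a''+ca'-\beta a-\alpha(p'/p)^2-(u-\alpha)(v-\beta),\\
\partial_tb&=Db''+cb'+\alpha b-D\beta(q'/q)^2+(u-\alpha)(v-\beta).
\end{aligned}\tag{4.5}
$$
Since $\alpha\max(1,p)\le1$, we have $2\Phi(p)\ge(p-1)^2/\max(1,p)\ge\alpha(p-1)^2$. The polynomial
$$
\alpha X^2+s\alpha^2(p-1)X+\tfrac12s^2\alpha^2\Phi(p)
$$
is therefore nonnegative. Taking $X=p'/p$, we find
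$$
-\alpha(p'/p)^2\le s(\alpha a)'-2s\alpha'a+\tfrac12s^2\alpha a .
$$
Adding the two equations in (4.5) now gives the linear inequality
$$
\partial_t(a+b)\le a''+ca'+s(\alpha a)'+\big(\tfrac12s^2\alpha-2s\alpha'-\beta\big)a+Db''+cb'+\alpha b. \tag{4.6}
$$

Fix $t_0\in\mathbb R$ and $\varepsilon\in(0,1)$. For $t\le t_0$, let $\omega$ be the bounded solution of
$$
\partial_t\omega+D\omega''-\nu\omega'=0,\qquad \omega(x,t_0)=1/\cosh(\varepsilon x).
$$
It is the convolution of its final value with a Gaussian probability density. Therefore
$$
|\omega'|+|\omega''|+|\partial_t\omega|\le C\varepsilon\omega,\qquad \int\omega\,dx=\frac\pi\varepsilon,\qquad \lim_{t\to-\infty}\sup_x\omega=0, \tag{4.7}
$$
with $C$ independent of $\varepsilon$.

We test (4.6) against $e^{sx}\omega$. To justify this, insert a smooth cutoff $\varphi(x/n)$ and move all derivatives to the test function. The resulting errors are $O(1/n)$, because $\mathcal M$ is bounded. We obtain, in integrated form,
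$$
\begin{aligned}
\frac{d}{dt}\int e^{sx}\omega\,(a+b)\,dx\le{}&\int e^{sx}a\,\big(\partial_t\omega+\omega''+(2s-c-s\alpha)\omega'-V\omega\big)\,dx\\
&-\int e^{sx}b\,(1-\alpha)\,\omega\,dx,
\end{aligned}\tag{4.8}
$$
where
$$
V=cs-s^2+\tfrac12s^2\alpha+\beta+2s\alpha' .
$$

We claim that $\inf V>0$. If $D\ge1$, then $V\ge cs-s^2\ge1$. If $D<1$, then (2.1) and (2.2) give $\alpha'\ge c(1-\alpha-\beta)\ge0$. Since $cs>1$,
$$
\tfrac12s^2\alpha+\beta+2s\alpha'\ge\tfrac12s^2\alpha+\beta+(1-\alpha-\beta)\ge\min(1,s^2/2),
$$
and the claim follows from (4.1).

By (4.7), the right-hand side of (4.8) is thus nonpositive if $\varepsilon$ is small. For all $t<t_0$, we conclude that
$$
\int\frac{e^{sx}(a+b)(x,t_0)}{\cosh(\varepsilon x)}\,dx\le\int\omega(x,t)\,\mathcal M(x)\,dx .
$$
The last integral tends to zero as $t\to-\infty$, by (4.7) and $\mathcal M(\pm\infty)=0$. Hence $a=b=0$ at the arbitrary time $t_0$. $\square$

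### 4.2. Proof of Theorem 1.2

We work with (4.3). We have $0\le u\le1$ by the maximum principle, and $0\le v\le M$ by the results quoted in the introduction. Let $Y=1-u$, $G=e^{sx}v$ and $\mathcal L=\partial_t-D\partial_x^2-\nu\partial_x$. Then
$$
\mathcal LG=-YG,\qquad \mathcal L\Theta=-(1-\alpha)\Theta,\qquad \partial_tY=Y''+cY'+uv. \tag{4.9}
$$
Set $\theta=1+x$ if $\nu=0$, and $\theta=1$ if $\nu>0$. Thus $\mathcal L\theta=0$, and $\theta\asymp\Theta$ for $x\ge0$. The maximum principle on $x\ge0$ gives $G\le C\theta$ there, hence $v\le Ce^{-\rho x}$ on $\mathbb R$. We may assume that $\rho_0<\rho$. Comparison in the last equation of (4.9) then gives
$$
Y\le Ce^{-\rho x}+Ce^{-\rho_0x-\rho_0(c-\rho_0)t}. \tag{4.10}
$$

Choose $\rho_1\in(0,\rho_0)$, with $\rho_1<\nu/D$ if $\nu>0$. By the bounds above, $|\mathcal L(G-\Theta)|\le Ce^{-\rho_1x}$ for $x\ge0$. Define
$$
\Pi=2-e^{-\rho_1x}\ \text{ if }\nu=0,\qquad \Pi=e^{-\rho_1x}\ \text{ if }\nu>0 .
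$$
In both cases $\mathcal L\Pi\ge\delta e^{-\rho_1x}$ and $\Pi(0)=1$.

Let $\varepsilon>0$. Since $v_0/\beta\to1$, we have $|G(x,0)-\Theta|\le\varepsilon\theta+\zeta_0$ for $x\ge0$, where $\zeta_0\ge0$ is bounded and compactly supported. Let $\zeta$ solve $\mathcal L\zeta=0$ on $\mathbb R$ with data $\zeta_0$, so that $\zeta\to0$ uniformly as $t\to\infty$. By the maximum principle,
$$
|G-\Theta|\le C\Pi+\varepsilon\theta+\zeta\qquad(x\ge0), \tag{4.11}
$$
with $C$ independent of $\varepsilon$.

Now let $t_n\to\infty$. By parabolic estimates, a subsequence of $(u,v)(x,t_n+t)$ converges locally uniformly to a solution $(\bar u,\bar v)$ of (4.3) on $\mathbb R\times\mathbb R$. By (4.10) and (4.11), for $x\ge0$,
$$
1-\bar u\le Ce^{-\rho x},\qquad e^{sx}\frac{(\bar v-\beta)^2}{\beta}=\frac{(e^{sx}\bar v-\Theta)^2}{\Theta}\le C\,\frac{\Pi^2}{\theta}.
$$
Since $2\rho>s$ and $\Pi^2/\theta\to0$, these bounds and (4.2) imply (4.4). So $(\bar u,\bar v)=(\alpha,\beta)$ by Proposition 4.1. This proves locally uniform convergence. The exponential bounds on $v$ and $Y$ make it uniform on half-lines. $\square$

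### 4.3. Proof of Theorem 1.3

Here $c=2\sqrt D$, $s=1/\sqrt D$ and $\nu=0$. Since $D>1/3$, we may choose $\rho$ with
$$
2s/3<\rho<\min(s,c).
$$
We keep the frame and the notation of Section 4.2, so that $\partial_tG=DG''-YG$ and $0\le G\le Me^{sx}$. Comparison with the heat equation gives
$$
G\le C,\qquad \int(1+|x|)^3G(x,t)\,dx\le C(1+t)^{3/2}. \tag{4.12}
$$
Let $l(t)=\frac3{2s}\log t$. We shall use the variable $z=x+l(t)$, for which $e^{sz}v=t^{3/2}G$.

The Dirichlet heat kernel of the half-line is
$$
\Gamma(z,y,\tau)=(4\pi D\tau)^{-1/2}\big(e^{-(z-y)^2/4D\tau}-e^{-(z+y)^2/4D\tau}\big).
$$
With $\kappa=(4\pi D^3)^{-1/2}$, it satisfies
$$
\kappa zy\,\tau^{-3/2}\Big(1-\frac{(z+y)^2}{4D\tau}\Big)\le\Gamma\le\kappa zy\,\tau^{-3/2}, \tag{4.13}
$$
$$
\int_0^\infty\Gamma\,dz\le Cy\,\tau^{-1/2},\qquad \int_0^\infty\Gamma\,d\tau=\frac{\min(z,y)}{D}. \tag{4.14}
$$
Fix $t\ge2$ and $t_1\in[0,t)$. We represent $G$ on the *fixed* half-line $x>-l(t)$, at whose endpoint $G\le Mt^{-3/2}$ at all times. For $z\ge0$,
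$$
G(z-l(t),t)=T_1-T_2+T_3, \tag{4.15}
$$
where
$$
\begin{aligned}
T_1&=\int_0^\infty\Gamma(z,y,t-t_1)\,G(y-l(t),t_1)\,dy,\\
T_2&=\int_{t_1}^t\!\int_0^\infty\Gamma(z,y,t-\tau)\,(YG)(y-l(t),\tau)\,dy\,d\tau\ \ge0,
\end{aligned}
$$
and the boundary term satisfies $0\le T_3\le Mt^{-3/2}\operatorname{erfc}(z/\sqrt{4Dt})$.

**Lemma 4.2.** *The moment $I(t)=\int_0^\infty xG(x,t)\,dx$ has a finite limit $I_\infty>0$. Moreover, for $t\ge1$,*
$$
v\le C(1+z)e^{-sz}\quad(z\ge0),\qquad Y\le Ce^{-\rho z}\quad(z\in\mathbb R). \tag{4.16}
$$

**Proof.** We first use (4.15) with $t_1=0$ and drop $T_2$. By (4.13), (4.14), and the bound $G\le Me^{sx}$ for $x<-l(t)$,
$$
G(0,t)\le Ct^{-3/2}\log^2t,\qquad \int_{\mathbb R}G(x,t)\,dx\le Ct^{-1/2}\log t. \tag{4.17}
$$
Next,
$$
\dot I=DG(0,t)-\int_0^\infty xYG\,dx. \tag{4.18}
$$
The first term is integrable in time, the second is nonpositive, and $I\ge0$. Hence $I$ has a finite limit $I_\infty\ge0$. Since $x_+\le(x+l)_+\le x_++l$, it follows from (4.17) that
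$$
\int_{\mathbb R}(x+l(t))_+\,G(x,\sqrt t)\,dx\longrightarrow I_\infty. \tag{4.19}
$$
For $t\ge4$ we now take $t_1=\sqrt t$ in (4.15). By (4.13) and (4.19), $G(z-l(t),t)\le C(1+z)t^{-3/2}$. This is the first bound in (4.16). For $1\le t\le4$ it follows from (4.12).

In particular, $v\le Ce^{-\rho z}$ for all $z$. In the variables $(z,t)$,
$$
\partial_tY\le\partial_z^2Y+(c-\dot l)\partial_zY+Ce^{-\rho z}.
$$
Choose $t_2\ge1$ such that $\dot l\le(c-\rho)/2$ for $t\ge t_2$. A large multiple of $e^{-\rho z}$ is then a supersolution for $t\ge t_2$. For $t\le t_2$, the same comparison in (4.9), using (4.12), gives $Y\le Ce^{-\rho x}$. This proves the second bound in (4.16).

Finally, that bound gives $Y\le Ct^{-3\rho/(2s)}$ for $x\ge0$. By (4.18), $\dot I\ge-Ct^{-3\rho/(2s)}I$. Since $3\rho>2s$ and $I(1)>0$, we conclude that $I_\infty>0$. $\square$

**Lemma 4.3.** *There is a constant $C$ such that, for every $z\ge0$,*
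$$
\limsup_{t\to\infty}\big|t^{3/2}G(z-l(t),t)-\kappa I_\infty z\big|\le C .
$$

**Proof.** We use (4.15) with $t_1=\sqrt t$. For fixed $z$, (4.12) gives
$$
\frac1t\int_0^\infty y(z+y)^2G(y-l(t),\sqrt t)\,dy=O(t^{-1/4}\log^3t).
$$
Hence $t^{3/2}T_1\to\kappa I_\infty z$, by (4.13) and (4.19). We also have $0\le t^{3/2}T_3\le M$.

To estimate $T_2$, we combine (4.16) with $YG\le Me^{sx}$ and obtain
$$
(YG)(x,\tau)\le C\tau^{-3/2}e^{-\rho|x+l(\tau)|/2}\qquad(\tau\ge1).
$$
By (4.13), the times $\tau\in[\sqrt t,t/2]$ contribute to $t^{3/2}T_2$ at most
$$
Cz\log t\int_{\sqrt t}^\infty\tau^{-3/2}d\tau ,
$$
which tends to zero. For $\tau\in[t/2,t]$, the difference $l(t)-l(\tau)$ is bounded. By (4.14), these times contribute at most $C\int_0^\infty ye^{-\rho y/2}dy$, which is independent of $z$. $\square$

We can now conclude. Let $A_*$ be as in Lemma 2.1, and define $x_\infty$ by $\kappa I_\infty e^{-sx_\infty}=A_*$. Given $t_n\to\infty$, consider, still in the frame of (4.3), the functions
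$$
(u,v)\big(x-l(t_n+t)+x_\infty,\ t_n+t\big).
$$
Since $\dot l\to0$, a subsequence converges locally uniformly to a solution $(\bar u,\bar v)$ of (4.3) on $\mathbb R\times\mathbb R$. By Lemmas 4.2 and 4.3, for all $t$ and all $x\ge-x_\infty$,
$$
1-\bar u\le Ce^{-\rho x},\qquad |e^{sx}\bar v-A_*x|\le C .
$$
Since $\Theta=A_*x+O(1)$, we get $e^{sx}(\bar v-\beta)^2/\beta=O(1/x)$ as $x\to+\infty$, uniformly in $t$. Together with (4.2), this shows that (4.4) holds, and Proposition 4.1 gives $(\bar u,\bar v)=(\alpha,\beta)$.

The limit does not depend on the sequence $t_n$, so the convergence holds locally uniformly as $t\to\infty$. By (4.16), it is uniform on every half-line $x\ge-R$. This proves Theorem 1.3. $\square$
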